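\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\kk}{\Bbbk}
\newcommand{\MonR}[1]{\overline{{\mathcal M}_{0,{#1}}}({\mathbb R})}
\newcommand{\tkd}{\mathfrak{t}}
\newcommand{\qL}{\mathsf{L}}
\newcommand{\Lcs}{\mathcal{L}}
\newcommand{\Mal}{\mathfrak{L}}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\calF}{\mathcal{F}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{convention}[equation]{Convention}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

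\title{Koszulness for the real moduli space of stable rational curves:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ring $H^{\bullet}(\MonR{n+1};\QQ)$ is Koszul, and its quadratic dual Lie algebra embeds into the Drinfeld--Kohno Lie algebra. This is a theorem of Khoroshkin and Willwacher, who obtained it from the cohomology of several graph complexes. We prove both statements at once, directly from the defining relations, by comparing two bounds on one Hilbert series. The proof works over every field. We recover the rational $K(\pi,1)$ property of $\MonR{n+1}$ and the description of the lower central series of the pure cactus group modulo $2$-torsion. The latter is now obtained over $\ZZ$ instead of $\ZZ[\frac12]$.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The real points of the moduli space of stable rational curves with $n+1$ marked points form a closed manifold $\MonR{n+1}$. It is aspherical by the work of Davis, Januszkiewicz and Scott (\cite{DJS}), and its fundamental group is the pure cactus group. Etingof, Henriques, Kamnitzer and Rains (\cite{EHKR}) found a quadratic presentation of its rational cohomology ring and conjectured that this ring is Koszul. They also introduced the quadratic dual Lie algebra $\qL_n$, together with a map $\xi_n$ from $\qL_n$ to the Drinfeld--Kohno Lie algebra $\tkd(n)$.

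Khoroshkin and Willwacher (\cite{KW}) proved the Koszul property and the injectivity of $\xi_n$. They model the homology operad of the spaces $\MonR{n+1}$ by oriented graphs and pass to the $L_\infty$-algebra of internally connected graphs. They locate its cohomology by a triple induction over auxiliary complexes, with several spectral sequences at each step. For the injectivity they repeat this induction for a second family of complexes, which they compare with the graph complex of \v{S}evera and Willwacher (\cite{SW}). The extension of the Koszul property to generators of higher arity in~\cite{Kh} also goes through graph complexes, and we know of no other proof.

The purpose of this paper is to give a proof that needs no operads, graph complexes or spectral sequences. We obtain the following.
\begin{itemize}
\setlength{\itemsep}{-0.2em}
\item (Theorem~\ref{thm::main}) The quadratic algebra of~\cite{EHKR} is Koszul and $\xi_n$ is injective. This holds over every field, and for all the variants indexed by an integer $d$ in~\cite{KW}.
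\item (Corollary~\ref{cor::integral}) The integral Lie algebra $\qL_n^{\ZZ}$ and its enveloping algebra are free $\ZZ$-modules, which is Conjecture~3.3 of~\cite{EHKR}. Moreover, $\qL_n^{\ZZ}$ is the lower central series Lie algebra of the pure cactus group modulo $2$-torsion. In~\cite{KW} these statements appear with $2$ inverted.
\item (Corollaries~\ref{cor::Kpi1} and~\ref{cor::Malcev}) The space $\MonR{n+1}$ is a rational $K(\pi,1)$, and the Malcev Lie algebra of the pure cactus group embeds into that of the pure braid group.
\end{itemize}
The paper~\cite{KW} also studies the homotopy type of the operad formed by the spaces $\MonR{n+1}$. Those results are neither used nor reproved here.

The idea is as follows. The size of the image of $\xi_n$ is hard to estimate. However, once we adjoin the elements $t_{1n},\ldots,t_{n-1,n}$ to it, we get an algebra that contains the semidirect product of a free algebra with the image of $\xi_{n-1}$. Induction on $n$ bounds this larger algebra from below. Its evident relations bound it from above by the inverse of a tridiagonal determinant, which was evaluated by Sylvester. The two bounds are equal. Hence $\xi_n$ has no kernel, and the right exact sequences used for the upper bound are short exact. These short exact sequences give the Koszul property.

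\subsection{Structure of the paper}

In \S\ref{sec::intro} we define the algebras, recall the known facts about them, and state the main theorem with its algebraic consequences.

In \S\ref{sec::upper} we introduce an auxiliary algebra and bound its Hilbert series from above. The key computation is Lemma~\ref{lem::key}.

In \S\ref{sec::proof} we give the matching lower bound, finish the proof, and draw the topological conclusions.

\section*{Acknowledgement}

Several ideas below have earlier sources. An induction over a growing subset $S$ of the marked points is used for graph complexes in~\cite[\S6.2]{KW}. Adjoining the elements $t_{in}$ is an algebraic counterpart of allowing edges to leave the last external vertex in~\cite[\S6.3]{KW}. Singling out the triples that contain two chosen indices underlies the basis of triangle forests in~\cite[\S4]{EHKR}. The passage from exact sequences of cyclic modules to the Koszul property is the method of Koszul filtrations of Conca, Trung and Valla (\cite{CTV}); see also~\cite{Pi} and~\cite[\S1]{Po}.

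\section{The real moduli space and its Lie algebras}
\label{sec::intro}

\subsection{The cohomology ring and its quadratic dual}

\begin{convention}
We fix a field $\kk$ and an integer $d$, and put $\varepsilon=(-1)^{d-1}$. Generators named $\nu$ are even, generators named $t$ or $x$ have the parity of $d-1$, and $[\cdot,\cdot]$ is the supercommutator. The moduli space corresponds to $d=1$, where $\varepsilon=1$ and all brackets are ordinary commutators. Indices range over $[n]=\{1,\ldots,n\}$. In a defining relation, different letters stand for different indices.
\end{convention}

Let $A_n$ be the quotient of the exterior algebra on generators $\omega_{ijk}=\omega_{jki}=(-1)^d\omega_{jik}$ by the relations
\begin{equation}
\label{eq::A}
\omega_{ijk}\omega_{ijl}=0,\qquad
\omega_{ijk}\omega_{klm}+\omega_{jkl}\omega_{lmi}+\omega_{klm}\omega_{mij}+\omega_{lmi}\omega_{ijk}+\omega_{mij}\omega_{jkl}=0 .
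\end{equation}
By~\cite[Proposition~2.3 and Theorem~2.9]{EHKR}, for $n\geq2$ there is an isomorphism of graded algebras
\begin{equation}
\label{eq::cohomology}
A_n\simeq H^{\bullet}(\MonR{n+1};\QQ)\qquad (d=1,\ \kk=\QQ).
\end{equation}

Let $U_n$ be the associative algebra with generators $\nu_{ijk}=\nu_{jki}=(-1)^d\nu_{jik}$ and relations
\begin{equation}
\label{eq::U}
[\nu_{ijk},\nu_{pqr}]=0,\qquad [\nu_{ijk},\ \nu_{ipq}+\nu_{jpq}+\nu_{kpq}]=0 .
\end{equation}
It is the enveloping algebra of the Lie algebra with the same presentation. This Lie algebra is called $\tkd_d^{\mathsf{odd}}(n)$ in~\cite{KW}, and for $d=1$ we call it $\qL_n$. We will need three instances of the second relation. For distinct $s,m,k,a,b$ they read
\begin{equation}
\label{eq::three}
\begin{aligned}
{}[\nu_{sab},\nu_{smk}]&=-[\nu_{sab},\ \nu_{amk}+\nu_{bmk}],\\
[\nu_{mab},\nu_{smk}]&=-[\nu_{mab},\ \nu_{sak}+\nu_{sbk}],\\
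[\nu_{kab},\nu_{smk}]&=-[\nu_{sab},\nu_{smk}]-[\nu_{mab},\nu_{smk}].
\end{aligned}
\end{equation}

The three lemmas of this section are known. We include their short proofs in order to cover all $d$ and $\kk$.

\begin{lemma}[{cf.~\cite[Proposition~3.1]{EHKR}}]
\label{lem::dual}
The algebras $A_n$ and $U_n$ are quadratic dual.
\end{lemma}
\begin{proof}
The exterior products $\omega_P\omega_Q$ and the commutators $[\nu_P,\nu_Q]$, taken over unordered pairs of different triples, are dual bases. We must show that the spans of~\eqref{eq::A} and~\eqref{eq::U} are annihilators of each other. This can be checked for each set $P\cup Q$ separately, and it is clear when this set has $4$ or $6$ elements.

Consider a set of $5$ indices, which carries $15$ pairs. The five-term relation is orthogonal to the relation $[\nu_P,\sum_{c\in P}\nu_{cpq}]$. Indeed, this is trivial if $\omega_P$ does not occur in it. Otherwise we may assume by cyclic symmetry that $P=ijk$ and $pq=lm$, and then its first and fourth terms contribute $1$ and $-1$.

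Now fix two of the indices, $s$ and $m$. In $9$ of the pairs some triple contains both of them. The relations~\eqref{eq::three} express these $9$ commutators through the other $6$. The other $6$ products have the form $\omega_{sak}\omega_{kbm}$, and the five-term relation for $(s,a,k,b,m)$ expresses such a product through the first $9$. So the two orthogonal spans have dimensions at least $9$ and $6$, and each is the full annihilator of the other.
\end{proof}

\subsection{The Drinfeld--Kohno algebra}

Let $T_n$ be the associative algebra with generators $t_{ij}=\varepsilon t_{ji}$ and relations
\begin{equation}
\label{eq::T}
[t_{ij},t_{kl}]=0,\qquad [t_{ij},\ t_{ik}+t_{jk}]=0 .
\end{equation}
Over $\QQ$ this is the enveloping algebra of the Drinfeld--Kohno Lie algebra $\tkd_{d+1}(n)$. We write $\tkd(n)$ for $\tkd_2(n)$. Put $\tau_{ijk}=[t_{ij},t_{jk}]$.

\begin{lemma}
\label{lem::xi}
The assignment $\nu_{ijk}\mapsto\tau_{ijk}$ defines a homomorphism $\xi_n:U_n\to T_n$. Moreover, for distinct $i,j,k,l<n$ we have
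\begin{gather}
\label{eq::mixed}
[t_{ln},\tau_{ijk}]=0,\qquad [t_{in}+t_{jn}+t_{kn},\ \tau_{ijk}]=0,\qquad [t_{in},\ \tau_{ijk}+\tau_{njk}]=0,\\
\label{eq::inhom}
[t_{in},t_{jn}]=\varepsilon\,\tau_{inj}.
\end{gather}
\end{lemma}
\begin{proof}
We have $\tau_{jik}=\varepsilon[t_{ij},t_{ik}]=-\varepsilon\tau_{ijk}$ and $\tau_{kji}=[t_{jk},t_{ij}]=-\varepsilon\tau_{ijk}$, which is the required symmetry.

Let $P\subset[n]$, let $p,q,r\notin P$ be distinct, and let $y$ lie in the subalgebra generated by the $t_{ij}$ with $i,j\in P$. By~\eqref{eq::T}, the element $y$ supercommutes with $t_{pq}$, with $t_{qr}$ and with $\sum_{c\in P}t_{cp}$. Therefore it commutes with $\tau_{pqr}$ and with $\sum_{c\in P}\tau_{cpq}$. Taking $y=\tau_{ijk}$ and $P=\{i,j,k\}$ gives~\eqref{eq::U} and the first two identities of~\eqref{eq::mixed}. Taking $y=t_{in}$ and $P=\{i,n\}$ gives the third. Identity~\eqref{eq::inhom} holds by the definition of $\tau_{inj}$.
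\end{proof}

\begin{lemma}[{cf.~\cite{Ko,CG}}]
\label{lem::semidirect}
Let $F=\kk\langle x_1,\ldots,x_{n-1}\rangle$ be the free algebra, mapped to $T_n$ by $x_i\mapsto t_{in}$. Then the multiplication map $F\otimes T_{n-1}\to T_n$ is injective.
\end{lemma}
\begin{proof}
Let $\theta_{ij}$ be the superderivation of $F$ with $\theta_{ij}(x_i)=-\theta_{ij}(x_j)=[x_i,x_j]$ that kills the other generators. Then $\theta_{ij}=\varepsilon\theta_{ji}$ and $[\theta_{ij},\theta_{kl}]=0$. Put $\eta=\theta_{ik}+\theta_{jk}$. On the $\theta_{ij}$-stable subalgebra $\kk\langle x_i,x_j\rangle$ we have $\eta=-\varepsilon\ad x_k$. In addition, $\theta_{ij}$ kills both $x_k$ and $\eta(x_k)=-[x_i+x_j,x_k]$. Hence $[\theta_{ij},\eta]$ vanishes on all generators.

So the $\theta_{ij}$ satisfy~\eqref{eq::T}, and we may form the semidirect (smash) product. This is an algebra on the space $F\otimes T_{n-1}$ in which $[t_{ij},f]=\theta_{ij}(f)$ for $f\in F$. With $t_{in}=x_i$, the relations~\eqref{eq::T} that involve the index $n$ hold in it by the definition of $\theta_{ij}$. The resulting map $T_n\to F\otimes T_{n-1}$ is left inverse to the multiplication map.
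\end{proof}

\subsection{Pure cactus groups}
\label{sec::cactus}

Here $d=1$. Let $\qL_n^{\ZZ}$ be the Lie algebra over $\ZZ$ with presentation~\eqref{eq::U}. Let $\Lcs_n^{\ZZ}$ be the graded Lie algebra of the lower central series of $\pi_1(\MonR{n+1})$, taken modulo $2$-torsion. Let $\Mal_n$ be the rational Malcev Lie algebra of this group. Its lower central series filtration is separated, and $\gr\,\Mal_n=\Lcs_n^{\ZZ}\otimes\QQ$ (\cite{Qu}). The following two facts are used only in the corollaries.
\begin{itemize}
\item[(C1)] (\cite[Theorem~3.9]{EHKR}) There is a surjection of graded Lie algebras $\psi_n:\qL_n^{\ZZ}\twoheadrightarrow\Lcs_n^{\ZZ}$.
\item[(C2)] (\cite[\S3.11]{EHKR}) Drinfeld's unitarization of the braiding induces a homomorphism $\tilde\xi_n$ from $\Mal_n$ to the degree completion of $\tkd(n)$ over $\QQ$. It sends the $p$-th term of the lower central series to degrees $\geq 2p$. The composition $\gr(\tilde\xi_n)\circ\psi_n$ equals $\xi_n$, up to rescaling the generators by a nonzero constant.
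\end{itemize}

\subsection{Statement of results}

A connected graded algebra $R$ is \emph{Koszul} if $\Tor_i^R(\kk,\kk)$ is concentrated in degree $i$ for every $i$. A quadratic algebra is Koszul if and only if its quadratic dual is (\cite[Chapter~2]{PP}). We give the generators of $A_n$ and $U_n$ degree $1$.

\begin{theorem}
\label{thm::main}
For every field $\kk$, every $d$ and every $n\geq1$ the following hold.
\begin{enumerate}
\setlength{\itemsep}{-0.2em}
\item The algebras $A_n$ and $U_n$ are Koszul.
\item The homomorphism $\xi_n:U_n\to T_n$ is injective.
\item The Hilbert series of $U_n$ is $\prod_{1\leq k<n/2}\bigl(1-(n-2k)^2q\bigr)^{-1}$.
\end{enumerate}
In particular, $H^{\bullet}(\MonR{n+1};\QQ)$ is Koszul for $n\geq 2$, and over $\QQ$ the Lie algebra $\tkd_d^{\mathsf{odd}}(n)$ embeds into $\tkd_{d+1}(n)$.
\end{theorem}

The proof is given in \S\ref{sec::upper} and \S\ref{sec::proof}. We first record the consequences for the Lie algebras of \S\ref{sec::cactus}. They are deduced along the lines of~\cite[\S3]{EHKR} and~\cite[\S1.7]{KW}. The prime $2$ need not be inverted because the theorem holds in every characteristic.

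\begin{corollary}
\label{cor::integral}
\begin{enumerate}
\setlength{\itemsep}{-0.2em}
\item Both $\qL_n^{\ZZ}$ and $U(\qL_n^{\ZZ})$ are free $\ZZ$-modules.
\item The surjection $\psi_n:\qL_n^{\ZZ}\to\Lcs_n^{\ZZ}$ is an isomorphism. In particular, the lower central series quotients of the pure cactus group have no odd torsion.
\item Over any field, the map $\qL_n\to\qL_{n-1}$ that kills the generators $\nu_{ijn}$ has a free Lie algebra as its kernel. For $n\geq4$ this kernel is infinitely generated.
\end{enumerate}
\end{corollary}
\begin{proof}
The Hilbert series of $U(\qL_n^{\ZZ})\otimes\kk=U_n$ does not depend on $\kk$. By the Poincar\'e--Birkhoff--Witt theorem, neither does that of $\qL_n^{\ZZ}\otimes\kk$. All graded components are finitely generated abelian groups, so they are free.

By (C2), an element of $\ker\psi_n$ is killed by $\xi_n$ over $\QQ$. It is therefore a torsion element, hence zero.

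The elements $t_{in}$ generate a Lie subalgebra of $\tkd(n)$ which is free by Lemma~\ref{lem::semidirect}. By~\eqref{eq::T} it is an ideal, with quotient $\tkd(n-1)$. The map $\xi_n$ embeds the kernel in question into this subalgebra, and a subalgebra of a free Lie algebra over a field is free (the Shirshov--Witt theorem, \cite[Chapter~2]{Re}). The generating series of its free generators is $1-H_{n-1}(q)/H_n(q)$, where $H_n$ is the Hilbert series of $U_n$. For $n\geq4$ this function has a pole at $q=(n-3)^{-2}$, so it is not a polynomial.
\end{proof}

\section{An auxiliary algebra and its cyclic modules}
\label{sec::upper}

Throughout this section $n\geq2$.

\subsection{The algebra $V_n$}

We adjoin to $U_n$ elements $x_i$ that imitate the $t_{in}$. We impose the relations~\eqref{eq::mixed}, but only the quadratic part of~\eqref{eq::inhom}.

\begin{definition}
The associative algebra $V_n$ is generated by the $\nu_{ijk}$ with $i,j,k\in[n]$ and by $x_1,\ldots,x_{n-1}$. The relations are those of $U_n$ and, for distinct $i,j,k,l<n$,
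\begin{equation}
\label{eq::V}
[x_l,\nu_{ijk}]=0,\qquad [x_i+x_j+x_k,\ \nu_{ijk}]=0,\qquad [x_i,\ \nu_{ijk}+\nu_{njk}]=0,\qquad [x_i,x_j]=0 .
\end{equation}
The \emph{support} of $\nu_{ijk}$ is $\{i,j,k\}$, and the \emph{support} of $x_i$ is $\{i,n\}$.
\end{definition}

Note that generators with disjoint supports commute. The algebra $V_n$ is bigraded by the degrees in the $x$'s and in the $\nu$'s. The relations~\eqref{eq::V} have positive $x$-degree, so \emph{the part of $V_n$ of $x$-degree zero is $U_n$}.

For a bigraded space $M$ we write
\[
H_M(u,z)=\sum_{a,b}\dim M_{a,b}\;u^az^{2b},
\]
where $a$ is the $x$-degree and $b$ is the $\nu$-degree. Inequalities between series are meant coefficientwise.

\subsection{The modules $M_S$}

\begin{definition}
Let $S\subset[n]$ be a subset containing $n$. We denote by $J_S\subset V_n$ the left ideal generated by those generators whose support has at most one element in $S$. We put $M_S=V_n/J_S$.
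\end{definition}

The extreme cases are $M_{\{n\}}=\kk$ and $M_{[n]}=V_n$. We abbreviate $S\cup\{m\}$ to $Sm$ and $S\cup\{m,k\}$ to $Smk$. For $m\notin S$, a comparison of generators gives
\begin{equation}
\label{eq::J}
J_S=J_{Sm}+V_n\,x_m+\sum_{s\in S,\ k\notin Sm}V_n\,\nu_{smk}.
\end{equation}

\begin{lemma}
\label{lem::key}
For $m\notin S$ we have $J_{Sm}\,x_m\subset J_{Sm}$. If moreover $s\in S$ and $k\notin Sm$, then $J_{Smk}\,\nu_{smk}\subset J_{Sm}$.
\end{lemma}
\begin{proof}
Put $J=J_{Sm}$. Let $g$ be $x_m$ or $\nu_{smk}$, and let $P$ be its support. We must show that $fg\in J$ for every generator $f$ whose support has at most one element in $S\cup P$. Such an $f$ lies in $J$, hence so does $gf$. It therefore suffices to show that $[f,g]\in J$.

If the supports of $f$ and $g$ are disjoint, then $[f,g]=0$. Otherwise the support of $f$ has exactly one element in $P$, and its other elements, which we call $a$ and $b$, lie outside $S\cup P$.

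For $g=x_m$ the generator $f$ is $x_a$, $\nu_{mab}$ or $\nu_{nab}$. By~\eqref{eq::V},
\[
[x_a,x_m]=0,\qquad [\nu_{nab},x_m]=-[\nu_{mab},x_m]=[\nu_{mab},\ x_a+x_b].
\]
Both entries of the last bracket lie in $J$, so the bracket does too.

For $g=\nu_{smk}$ the generator $f$ is $\nu_{sab}$, $\nu_{mab}$, $\nu_{kab}$ or, only when $s=n$, the element $x_a$. In the first two lines of~\eqref{eq::three}, every generator on the right has exactly one index in $Sm$, so it lies in $J$. This settles the first two cases, and the third line of~\eqref{eq::three} reduces the third case to them. Finally, $[x_a,\nu_{nmk}]=-[x_a,\nu_{amk}]$ by~\eqref{eq::V}, and both $x_a$ and $\nu_{amk}$ lie in $J$.
\end{proof}

By Lemma~\ref{lem::key}, right multiplication by $x_m$ and by the elements $\nu_{smk}$ defines a map of left $V_n$-modules $\alpha_{S,m}$. By~\eqref{eq::J}, it fits into an exact sequence
\begin{equation}
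\label{eq::sequence}
M_{Sm}\ \oplus\bigoplus_{s\in S,\ k\notin Sm}M_{Smk}\ \xrightarrow{\ \alpha_{S,m}\ }\ M_{Sm}\longrightarrow M_S\longrightarrow0 .
\end{equation}
We shift the bigradings of the summands on the left so that $\alpha_{S,m}$ preserves the bidegree. If $|S|=r$, the number of summands $M_{Smk}$ is
\[
c_r:=r(n-1-r).
\]

\subsection{Sylvester's determinant and the upper bound}

Put
\[
\chi_n(u,z)=\prod_{j=0}^{n-2}\bigl(1-u-(n-2-2j)z\bigr),\qquad \chi_1=1.
\]
Inspection of the factors shows that
\begin{equation}
\label{eq::chi}
\chi_n(0,z)=\prod_{1\leq k<n/2}\bigl(1-(n-2k)^2z^2\bigr),\qquad
\chi_n(z,z)=\bigl(1-(n-1)z\bigr)\,\chi_{n-1}(0,z).
\end{equation}

\begin{lemma}[Sylvester; see~\cite{TT}]
\label{lem::Sylvester}
Define polynomials $D_r\in\ZZ[u,z]$ by $D_{n+1}=0$, $D_n=1$ and
\begin{equation}
\label{eq::D}
D_r=(1-u)D_{r+1}-c_rz^2D_{r+2}\qquad(1\leq r\leq n-1).
\end{equation}
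Then $D_1=\chi_n(u,z)$.
\end{lemma}
\begin{proof}
Let $\Delta=X\partial_Y+Y\partial_X$ act on the forms of degree $n-2$ in $\QQ[X,Y]$. In the basis $e_r=X^{r-1}Y^{n-1-r}$, $1\leq r\leq n-1$, we have $\Delta e_r=(n-1-r)e_{r+1}+(r-1)e_{r-1}$. So the matrix of $\Delta$ is tridiagonal with zero diagonal, and its entries in positions $(r,r+1)$ and $(r+1,r)$ have product $c_r$. Expansion along the first row shows that the minors of $(1-u)\,\mathrm{Id}-z\Delta$ in rows and columns $r,\ldots,n-1$ obey~\eqref{eq::D}. Thus $D_1$ is the determinant of this matrix. It remains to note that $(X+Y)^{n-2-j}(X-Y)^j$ is an eigenvector of $\Delta$ with eigenvalue $n-2-2j$.
\end{proof}

\begin{example}
For $n=5$ and $u=0$ we get $D_4=1$, $D_3=1-3z^2$, $D_2=1-7z^2$ and $D_1=1-10z^2+9z^4$. The last polynomial records the $10$ generators and $9$ independent relations of $U_5$.
\end{example}

\begin{proposition}
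\label{prp::upper}
We have $H_{V_n}(u,z)\leq1/\chi_n(u,z)$. If equality holds, then all the maps $\alpha_{S,m}$ are injective.
\end{proposition}
\begin{proof}
The permutations of $[n-1]$ act on $V_n$. Hence the Hilbert series $h_r$ of $M_S$ and $\kappa_r$ of $\ker\alpha_{S,m}$ depend only on $r=|S|$. Put $h_{n+1}=0$. The exact sequence~\eqref{eq::sequence} gives
\[
h_{r+1}=h_r+u\,h_{r+1}+c_rz^2h_{r+2}-\kappa_r\qquad(1\leq r\leq n-1).
\]
By~\eqref{eq::D}, the power series $D_r/D_1$ satisfy the same equations without the terms $\kappa_r$. Since $h_1=1$, the differences $\delta_r=D_r/D_1-h_r$ satisfy
\[
\delta_1=0,\qquad \delta_{r+1}=\delta_r+u\,\delta_{r+1}+c_rz^2\delta_{r+2}+\kappa_r .
\]
The coefficient of a given monomial in $u\,\delta_{r+1}+c_rz^2\delta_{r+2}$ involves only coefficients of the $\delta$'s in smaller degree. So induction on the degree of the monomial, and for a fixed monomial on $r$, shows that all $\delta_r\geq0$. It follows that $\delta_{r+1}\geq\delta_r+\kappa_r$. By Lemma~\ref{lem::Sylvester},
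\[
\frac1{\chi_n}-H_{V_n}=\delta_n\geq\kappa_1+\ldots+\kappa_{n-1}\geq0,
\]
which proves both claims.
\end{proof}

\section{The embedding, the Koszul property and the rational homotopy type}
\label{sec::proof}

\subsection{Why the upper bound is attained}

The next proposition, together with~\eqref{eq::chi}, proves items 2 and 3 of Theorem~\ref{thm::main}.

\begin{proposition}
\label{prp::lower}
For every $n\geq1$ the map $\xi_n$ is injective and $H_{U_n}=1/\chi_n(0,z)$. For $n\geq2$ all the maps $\alpha_{S,m}$ are injective.
\end{proposition}
\begin{proof}
We use induction on $n$. For $n=1$ we have $U_1=T_1=\kk$. Let $n\geq2$.

Grade $T_n$ by giving each $t_{ij}$ weight $1$, and record the weight by the variable $z$. Let $B\subset T_n$ be the graded subalgebra generated by all the $\tau_{ijk}$ and by $t_{1n},\ldots,t_{n-1,n}$. By Lemma~\ref{lem::semidirect}, it contains a copy of $F\otimes\xi_{n-1}(U_{n-1})$. The induction hypothesis and~\eqref{eq::chi} give
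\begin{equation}
\label{eq::lower}
H_B(z)\ \geq\ \frac1{1-(n-1)z}\cdot\frac1{\chi_{n-1}(0,z)}\ =\ \frac1{\chi_n(z,z)} .
\end{equation}

Let $\calF_p\subset B$ be the span of the products of at most $p$ of the elements $\tau_{ijk}$ and $t_{in}$. This is an exhaustive increasing filtration by graded subspaces, so $\gr B=\bigoplus_p\calF_p/\calF_{p-1}$ has the same dimension as $B$ in each weight. By Lemma~\ref{lem::xi}, the classes of $\tau_{ijk}$ and $t_{in}$ in $\calF_1/\calF_0$ satisfy the relations of $V_n$. Indeed, all of these relations except $[x_i,x_j]=0$ hold already in $B$. That one holds in $\gr B$, because $[t_{in},t_{jn}]\in\calF_1$ by~\eqref{eq::inhom}. We obtain a surjective homomorphism
\[
\rho:V_n\twoheadrightarrow\gr B,
\]
which sends the $x_i$ to weight $1$ and the $\nu_{ijk}$ to weight $2$. Combining it with~\eqref{eq::lower} and Proposition~\ref{prp::upper}, we get
\[
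\frac1{\chi_n(z,z)}\ \leq\ H_B(z)\ \leq\ H_{V_n}(z,z)\ \leq\ \frac1{\chi_n(z,z)} .
\]
So all three inequalities are equalities, and $\rho$ is an isomorphism.

The series $1/\chi_n(u,z)-H_{V_n}(u,z)$ has nonnegative coefficients and vanishes at $u=z$, so it is zero. By Proposition~\ref{prp::upper}, the maps $\alpha_{S,m}$ are injective. Setting $u=0$ gives $H_{U_n}=1/\chi_n(0,z)$.

Finally, let $y\in U_n\subset V_n$ be a nonzero homogeneous element of degree $p$. The class of $\xi_n(y)$ in $\calF_p/\calF_{p-1}$ is $\rho(y)\neq0$, so $\xi_n(y)\neq0$. The kernel of $\xi_n$ is a graded subspace, hence it is zero.
\end{proof}

\subsection{The Koszul property}

\begin{proof}[Proof of item 1 of Theorem~\ref{thm::main}]
We may assume that $n\geq2$. Let $N_S$ be the part of $M_S$ of $x$-degree zero. It is a graded $U_n$-module, with $N_{[n]}=U_n$ and $N_{\{n\}}=\kk$. The first summand in~\eqref{eq::sequence} does not contribute in $x$-degree zero. Since $\alpha_{S,m}$ is injective, we get short exact sequences
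\begin{equation}
\label{eq::short}
0\longrightarrow\bigoplus_{s\in S,\ k\notin Sm}N_{Smk}(-1)\longrightarrow N_{Sm}\longrightarrow N_S\longrightarrow0,
\end{equation}
where $(-1)$ raises all degrees by one.

We claim that $\Tor_i^{U_n}(\kk,N_S)$ is concentrated in degree $i$ for all $i$, and we argue by decreasing induction on $|S|$. For $S=[n]$ the module is free on one generator of degree zero. Otherwise choose $m\notin S$. Then~\eqref{eq::short} gives an exact sequence
\[
\Tor_i^{U_n}(\kk,N_{Sm})\longrightarrow\Tor_i^{U_n}(\kk,N_S)\longrightarrow\bigoplus_{s,k}\Tor_{i-1}^{U_n}(\kk,N_{Smk})(-1),
\]
whose outer terms are concentrated in degree $i$ by induction. This proves the claim. For $S=\{n\}$ it says that $U_n$ is Koszul. By Lemma~\ref{lem::dual}, so is $A_n$.
\end{proof}

\begin{remark}
The Betti numbers of $\MonR{n+1}$ were not used. By Koszul duality, Theorem~\ref{thm::main} gives the Hilbert series $\prod_{1\leq k<n/2}(1+(n-2k)^2q)$ for $A_n$, in agreement with~\cite[Theorem~2.4]{EHKR}.
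\end{remark}

\subsection{Consequences for the space $\MonR{n+1}$}

\begin{corollary}
\label{cor::Kpi1}
The $\QQ$-completion of $\MonR{n+1}$ is aspherical. That is, $\MonR{n+1}$ is a rational $K(\pi,1)$.
\end{corollary}
\begin{proof}
A connected space with finite Betti numbers whose rational cohomology ring is Koszul for the cohomological grading is a rational $K(\pi,1)$ (\cite[Proposition~5.2]{PY}). This applies by~\eqref{eq::cohomology} and Theorem~\ref{thm::main}.
\end{proof}

\begin{corollary}
\label{cor::Malcev}
The homomorphism $\tilde\xi_n$ from the Malcev Lie algebra $\Mal_n$ to the completion of $\tkd(n)$ is injective.
\end{corollary}
\begin{proof}
Over $\QQ$ the map $\psi_n$ is surjective by (C1), and $\gr(\tilde\xi_n)\circ\psi_n$ is injective by (C2) and Theorem~\ref{thm::main}. Hence $\gr(\tilde\xi_n)$ is injective. The filtration of $\Mal_n$ is separated, so $\tilde\xi_n$ is injective too.
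\end{proof}

\end{document}
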